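\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\title{Sharp Estimates for All Eigenvalue Gaps of Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We prove that every gap $\lambda_{n+1}-\lambda_n$ in the Dirichlet spectrum
of a Schr\"odinger operator with a convex potential on an interval is at least
three quarters of the corresponding gap for the constant potential. The factor
$3/4$ is optimal. Moreover, the $n$th gap equals the classical frequency up to
a relative error $O(n^{-1/3})$, uniformly over all convex potentials, and this
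exponent is optimal. For piecewise monotone potentials we obtain gap estimates
which involve no derivatives of the potential.

The results for convex potentials rest on an invariant region for a Pr\"ufer
phase and its derivative with respect to the energy.
\end{abstract}

\section{Introduction} \label{sec1}
In connection with wave propagation in the Kerr geometry, Finster and
Schmid~\cite{FS} constructed a spectral representation of the oblate
spheroidal wave operator for complex values of its parameter (see~\cite{FSm}
for higher spin). The main step is a lower bound for all eigenvalue gaps
$\lambda_{n+1}-\lambda_n$ which remains valid when both the index and the
potential become large. They treat this operator as a test case for general
one-dimensional Schr\"odinger operators, and their method needs a piecewise
monotone potential with suitable bounds on its derivatives. This leaves the
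question of whether the shape of a potential alone controls all its gaps.
Here we answer this question for convex potentials, with optimal constants,
and for piecewise monotone potentials.

The first gap is well understood. Lavine~\cite{La} proved that among convex
potentials on an interval of length~$L$, the constants minimize it, so that
$\lambda_2-\lambda_1 \geq 3\pi^2/L^2$. Andrews and Clutterbuck~\cite{AC}
extended this bound to all dimensions; for single-well potentials
see~\cite{AB1, Ho, EH}. Much less is known about the higher gaps. The general
bound of Kirsch and Simon~\cite{KS} is exponentially small for large
potentials. Semiclassical results such as~\cite{Ya, HM} have constants which
depend on the potential, or on a class of potentials with prescribed
regularity. The sharp ratio bounds of Ashbaugh and Benguria~\cite{AB2} and of
Horv\'ath and Kiss~\cite{HK} estimate gaps from above. We know of no earlier
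counterpart of Lavine's theorem for $\lambda_{n+1}-\lambda_n$ with~$n \geq 2$.

To state our results, let $I \subset \R$ be an open interval of
length~$L \leq \infty$, and let $V : I \to \R$ be convex and tend to $+\infty$
at every infinite end of~$I$. We consider
\[ H \;=\; -\frac{d^2}{dx^2} + V \]
in $L^2(I)$ with Dirichlet conditions, i.e.\ the Friedrichs extension from
$C^\infty_0(I)$. Its eigenvalues are denoted by $\lambda_1<\lambda_2<\cdots$.
For a constant potential the $n$th gap is $(2n+1)\pi^2/L^2$. The following
theorem is the main result of the paper.

\begin{Thm} \label{thm1}
If $L<\infty$, then for every convex potential and every $n \geq 1$,
\begin{equation} \label{main}
\lambda_{n+1}-\lambda_n \;\geq\; \frac{3}{4}\: \frac{(2n+1)\,\pi^2}{L^2}\:.
\end{equation}
The factor $\frac34$ is optimal: there are linear potentials $V_n$ for which
the quotient of the two sides tends to one as $n \to \infty$.
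\end{Thm}
Thus the extremal property of the constant potential is lost for the high
gaps, but never by more than a quarter. The next two theorems also apply on
unbounded intervals.

\begin{Thm} \label{thm2}
If $V$ is convex and $\inf V=0$, then for every $n \geq 1$,
\begin{equation} \label{ratio}
\Big(1+\frac1n\Big)^{\frac23} \;\leq\; \frac{\lambda_{n+1}}{\lambda_n}
\;\leq\; \Big(1+\frac1n\Big)^{2}, \qquad
\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n} \;\geq\; \frac{\pi}{2L}\:.
\end{equation}
The exponent $\frac23$ and the constant $\frac\pi2$ are optimal.
\end{Thm}
The upper bound for the ratio is due to Horv\'ath and Kiss~\cite{HK}. We
include it because, together with the lower bound, it shows that the $n$th gap
is always comparable to~$\lambda_n/n$. For a more precise statement we
introduce the action and the period of the classical Hamiltonian
$\xi^2+V(x)$ at energy~$E$,
\[ A(E) = \int_{\{V<E\}} \sqrt{E-V}\:dx\:, \qquad
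T(E) = \int_{\{V<E\}} \frac{dx}{\sqrt{E-V}}\:. \]
Bohr's correspondence principle predicts the level spacing~$2\pi/T$. It holds
uniformly in the potential, with no smoothness assumption and no small
parameter other than~$1/n$.

\begin{Thm} \label{thm3}
There is an absolute constant $C$ such that for every convex potential and
every $n \geq 1$,
\[ \big|\, T(\lambda_n)\,(\lambda_{n+1}-\lambda_n) - 2\pi \,\big|
\;\leq\; C\, n^{-\frac13}\:. \]
The exponent $\frac13$ cannot be increased.
\end{Thm}

Without convexity, eigenvalues can cluster, as they do in a double well. We
show that the size of a cluster is bounded by the number of intervals of
monotonicity, and that one convex piece need not be counted.

\begin{Thm} \label{thm4}
Let $V$ be Lipschitz continuous on $[0,L]$, and let $[a,L]$, $0 \leq a<L$, be
divided into $m$ intervals on each of which $V$ is monotone. If $a>0$, assume
that $V$ is convex on $[0,a]$ and that $V(a)=\min V$. Impose a Dirichlet
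condition at~$0$ and a Dirichlet or Neumann condition at~$L$. If
$\ell \in (0,L]$ satisfies
\begin{equation} \label{plateau}
\big| \{ x \::\: |V(x)-\lambda_n| < \ell^{-2} \} \big| \;\leq\; \ell\:,
\end{equation}
then
\[ \lambda_{n+m}-\lambda_n \;\geq\; \frac{1}{8 L \ell}\:. \]
\end{Thm}
One can always take $\ell=L$. In particular, all gaps of all monotone
potentials are at least~$1/(8L^2)$, and the $n$th gap is large unless $V$ has a
plateau at height~$\lambda_n$. As an example, consider the spheroidal wave
operator
\[ {\cal A} \;=\; -\frac{1}{\sin x}\,\frac{d}{dx}\,\sin x\,\frac{d}{dx}
+ \frac{(\Omega \sin^2 x+k)^2}{\sin^2 x}\:, \qquad x \in (0,\pi)\:, \]
with regularity at the poles of the sphere as boundary condition. Let
$\lambda^\pm_1<\lambda^\pm_2<\cdots$ be its eigenvalues of even and odd parity
under $x \mapsto \pi-x$.

\begin{Cor} \label{cor1}
There is an absolute constant $c_0>0$ such that
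\[ \lambda^\pm_{n+1}-\lambda^\pm_n \;\geq\; c_0\,(n+|k|+|\Omega|)^{\frac13}
\qquad \mbox{for all $n \geq 1$, $k \in \Z$ and $\Omega \in \R$.} \]
\end{Cor}
This contains the gap theorem~\cite[Theorem~1.3]{FS} and adds a rate and
uniformity in~$k$. We do not claim that this rate is optimal. Finally,
Theorem~\ref{thm1} gives a spectral representation of the kind considered
in~\cite{FS} for all convex potentials at once.

\begin{Cor} \label{cor2}
Let $L<\infty$ and $w>0$. There is an integer $N$, depending only on~$wL^2$,
with the following property. Let $V$ be convex, let $P_0$ be the spectral
projector of $H$ for $\lambda_1,\ldots,\lambda_N$, and let $P_n$, $n>N$, be
that for~$\lambda_n$. Then for every complex potential $W$ with
$\|W\|_\infty<w$ there is an operator $U$, holomorphic in~$W$, such that
$\|U-1\| \leq \frac12$ and the operators $Q_n=UP_nU^{-1}$ are Riesz projectors
of~$H+W$. In particular, $\sum Q_n=1$ with unconditional strong convergence,
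and all partial sums have norm at most three.
\end{Cor}

Two ideas from earlier work guide the proofs for convex potentials. The
derivative of a modified Pr\"ufer phase with respect to the energy is the tool
of~\cite{AB2, HK}, and the use of invariant regions for gap estimates comes
from~\cite{FS}. The new ingredient is the inequality~(\ref{inv2}) below, which
relates the phase, its energy derivative and the length of the interval
without any error term.

Section~\ref{sec2} contains a reduction to smooth potentials and a fact about
the classical period. We set up the phase equations in Section~\ref{sec3} and
find the invariant region in Section~\ref{sec4}. In Section~\ref{sec5} the
phase is compared with the classical action. Theorems~\ref{thm1}--\ref{thm3}
are proved in Section~\ref{sec6}, Theorem~\ref{thm4} and Corollary~\ref{cor1}
in Section~\ref{sec7}, and Corollary~\ref{cor2} in Section~\ref{sec8}.
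The letter $C$ denotes absolute constants.

\section{Preliminary Considerations} \label{sec2}
Up to the end of Section~\ref{sec6}, $V$ is convex and normalized by
$\inf V=0$. We call the problem {\em regular} if $I=(0,L)$ is bounded,
$V \in C^\infty([0,L])$, and $V$ has a unique minimum point $a \in [0,L]$.

Every problem is a limit of regular ones. Indeed, exhaust $I$ by compact
subintervals. Since $C_0^\infty(I)$ is a form core, the min-max principle shows
that their Dirichlet eigenvalues converge to those of~$H$. On a compact
subinterval, $V$ is a uniform limit of smooth strictly convex functions, which
we normalize by subtracting their minima. A diagonal sequence consists of
regular problems for which the lengths and all the eigenvalues converge. The
actions converge pointwise by dominated convergence. They converge locally
uniformly because they are monotone and $A$ is continuous. It therefore
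suffices to prove non-strict inequalities between $L$, $\lambda_n$ and
$A(\lambda_n)$ for regular problems.

By Tonelli's theorem, $2A(E)=\int_0^E T$. The next lemma will allow us to pass
from differences of $A$ to values of~$T$.

\begin{Lemma} \label{lemmaT}
For every convex potential with $\inf V=0$ and all $E,\delta>0$,
\[ \Big(1+2\sqrt{\delta/E}\Big)^{-1} \;\leq\; \frac{T(E+\delta)}{T(E)}
\;\leq\; 1+2\sqrt{\delta/E}\:. \]
\end{Lemma}
\Proof The function $y \mapsto |\{V<y\}|$ is concave and nondecreasing
on~$(0,\infty)$. It thus has the form $\alpha+\int \min(y,b)\,d\mu(b)$ with
$\alpha \geq 0$ and a positive measure $\mu$ on~$(0,\infty]$. Consequently,
\[ T(E) = \frac{\alpha}{\sqrt E} + \int T_b(E)\,d\mu(b)\:, \qquad
T_b(E) = 2\sqrt E - 2\sqrt{(E-b)_+}\:. \]
It suffices to check the claim for $E^{-1/2}$, where it is clear, and for
each~$T_b$. If $b \leq E$, then $T_b(E)=2b/(\sqrt E+\sqrt{E-b})$. The
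denominator is at least~$\sqrt E$, and it increases by at most $2\sqrt\delta$
when $E$ is replaced by~$E+\delta$. If $b>E$, then $T_b(E)=T_E(E)=2\sqrt E$ and
$T_E(E+\delta) \leq T_b(E+\delta) \leq 2\sqrt{E+\delta}$, so the claim follows
from the case~$b=E$. \QED

\section{The Phase Equations} \label{sec3}
In Sections~\ref{sec3}--\ref{sec5} we consider a regular problem with $a>0$
and work on~$[0,a]$. For $E>0$ we set
\[ P = E-V\:, \qquad F = P' = -V'\:. \]
Then $F>0$ on $[0,a)$ and $F' \leq 0$. Let $u$ be the solution of
\[ u''+Pu=0\:, \qquad u(0)=0\:,\quad u'(0)=1\:, \]
and set $\nu(x)=\int_0^x u^2$. Since $(u'^2+Pu^2)'=Fu^2$, we have
\begin{equation} \label{virial}
(u'^2+Pu^2-F\nu)' \;=\; -F'\nu \;\geq\; 0\:.
\end{equation}
We may thus define $\rho>0$ on all of $[0,a]$ by
\begin{equation} \label{rho}
\rho^2 \;:=\; u'^2+Pu^2 \;\geq\; 1+F\nu\:.
\end{equation}

Let $x_0 \in [0,a)$ be the zero of $P$ if there is one, and $x_0=0$ otherwise.
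On $[0,x_0]$ we have $u \geq 0$ and $u' \geq 1$. On $(x_0,a]$ we set
$p=\sqrt P$ and introduce the continuous phase $\theta$ by
\[ p\,u = \rho \sin\theta\:, \qquad u' = \rho\cos\theta\:, \qquad
\lim_{x \searrow x_0}\theta(x)=0\:. \]
It is a smooth function of $(x,E)$ in the region~$P>0$. We abbreviate
$s=\sin\theta$ and $c=\cos\theta$, and a dot denotes the
derivative~$p^{-1}\,d/dx$. Our variables are the scale invariant quantities
\[ \xi = px\:, \qquad \eps = \frac{F}{2p^3}\:, \qquad
h = 2P\,\frac{\partial\theta}{\partial E}\:, \qquad
g = \frac{2p^3\nu}{\rho^2}\:, \qquad z = \eps g = \frac{F\nu}{\rho^2}\:. \]

\begin{Lemma} \label{lemmaeq}
On $(x_0,a]$ we have $h=g+sc$ and
\begin{gather}
\dot p = \eps p\:, \qquad \dot\xi = 1+\eps\xi\:, \qquad
\dot\theta = 1+\eps sc\:, \label{e1} \\
\dot g = 2s^2+z\,(3-2s^2)\:, \qquad
\dot h = 1+\eps\big[(2+\cos2\theta)\,h-2sc\big]\:, \label{e2} \\
0 \leq z \leq 1\:, \qquad \dot z \leq 2\eps s^2\,(1-z)\:, \label{e3} \\
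(\eps s^2)\dot{} \;\leq\; 2\eps sc\:, \qquad
(\eps c^2)\dot{} \;\leq\; -2\eps sc\:. \label{e4}
\end{gather}
\end{Lemma}
\Proof The equations~(\ref{e1}) follow from $p'=F/(2p)$ and
\[ \rho^2\theta' \;=\; u'(pu)'-pu\,u'' \;=\; p\rho^2+p'uu'\:. \]
Differentiating the equation for $u$ with respect to $E$ gives
$(u'u_E-uu_E')'=u^2$. Hence $u'u_E-uu_E'=\nu$ and
\[ \rho^2\,\frac{\partial\theta}{\partial E} \;=\; u'(pu)_E-pu\,u'_E
\;=\; p\nu+\frac{uu'}{2p}\:, \]
which means that $h=g+sc$. Next, $(\rho^2)\dot{}=2\eps s^2\rho^2$, so that
$\dot g=3\eps g+2s^2-2\eps s^2 g$. Adding
$(sc)\dot{}=(1+\eps sc)\cos2\theta$ and using $3-2s^2=2+\cos2\theta$, we obtain
the equation for~$h$. The bounds for $z$ follow from~(\ref{rho}), and
\[ \dot z \;=\; \frac{F'\nu}{p\rho^2}+2\eps s^2-2\eps s^2 z
\;\leq\; 2\eps s^2(1-z)\:. \]
Finally, $F' \leq 0$ gives $\dot\eps \leq -3\eps^2$. Therefore
$(\eps s^2)\dot{} \leq 2\eps sc-\eps^2s^2(3-2c^2)$ and
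$(\eps c^2)\dot{} \leq -2\eps sc-\eps^2c^2(3+2s^2)$. \QED

By~(\ref{e1}), $\dot\theta \geq 1$ as long as $\theta \leq \frac\pi2$, and
$\theta$ crosses multiples of $\frac\pi2$ only upwards. We denote by $x_1$ and
$x_2$ the unique points where $\theta=\frac\pi4$ and $\theta=\frac\pi2$. If one
of these values is not reached in~$(x_0,a]$, the corresponding later steps of
the proofs below are to be omitted.

\section{Invariant Region Estimates} \label{sec4}
The aim of this section is the following theorem.

\begin{Thm} \label{thminv}
On $(x_0,a]$ we have
\begin{gather}
\theta \;\leq\; h \;\leq\; 3\theta\:, \label{inv1} \\
3\theta+h \;\leq\; 4\xi\:. \label{inv2}
\end{gather}
\end{Thm}
The coefficients in~(\ref{inv2}) are dictated by two examples. For a constant
potential, $\theta=h=\xi$. For a linear potential with turning point at the
origin, the WKB approximation gives $\theta \approx \frac23\xi$
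and~$h \approx 2\xi$. There is no room to spare in either case, so the
oscillating terms in Lemma~\ref{lemmaeq} cannot simply be estimated by their
absolute values. We treat the first quarter wave directly, and afterwards
absorb the oscillations into monotone quantities.

\begin{Lemma} \label{lemmaq}
At every point where $\theta<\frac\pi2$, we have $\theta \leq \xi$ and
\[ g \leq \frac{s^3}{c}\:, \qquad
0 \;\leq\; h-\theta \;\leq\; 2s^2\,(\xi-\theta)\:. \]
\end{Lemma}
\Proof Fix such a point~$x$. On $(0,x]$ both $u$ and $u'$ are positive, and
$(u'/u)'=-\rho^2/u^2<0$. Hence
\[ \nu(x) \;\leq\; \frac{u(x)}{u'(x)}\int_0^x uu'
\;=\; \frac{u(x)^3}{2u'(x)}\:, \]
which is the bound for~$g$.

Now let $p$, $\rho$, $\theta$, $\xi$ and $g$ stand for their values at~$x$. The
function $u'(y)^2+p^2u(y)^2$ has the derivative $2uu'\,(p^2-P(y)) \geq 0$
on~$[0,x]$, so it is bounded there by~$\rho^2$. Thus the function
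$\sigma(y)=\arcsin(p\,u(y)/\rho)$ increases from $0$ to $\theta$ and satisfies
$0 \leq \sigma' \leq p$. We have $\int_0^x(p-\sigma')=\xi-\theta$ and
\[ g \;=\; 2p\int_0^x \sin^2\sigma
\;=\; \theta-sc+2\int_0^x (p-\sigma')\,\sin^2\sigma\:. \]
As $h=g+sc$, this gives the remaining inequalities. \QED

\begin{Lemma} \label{lemmaD}
The function $D=3\theta-g$ satisfies $D>\frac98$ for $x \geq x_1$. Moreover,
$\eps(x_2) \leq \frac2\pi$.
\end{Lemma}
\Proof By~(\ref{e1})--(\ref{e3}),
\[ \dot D \;=\; (1-z)(3-2s^2)+3\eps sc \;\geq\; 3\eps sc\:. \]
Lemma~\ref{lemmaq} gives $g(x_1) \leq \frac12$. Hence
$D \geq \frac{3\pi}{4}-\frac12>\frac98$ as long as
$\frac\pi4 \leq \theta \leq \frac\pi2$. At $x_2$ we have $g=h \geq \theta$ by
continuity, and thus
\[ \frac\pi2 \;\leq\; g(x_2) \;\leq\; \frac{3\pi}{4}+\frac12 \;<\; 3\:, \qquad
\eps(x_2) \;\leq\; \frac{1}{g(x_2)} \;\leq\; \frac2\pi\:. \]
By~(\ref{e4}), the function $D-\frac32\eps s^2$ is nondecreasing. Since
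$g+\frac{3}{2g}$ is increasing for $g \geq \frac\pi2$, we obtain
for~$x \geq x_2$
\[ D \;\geq\; \frac{3\pi}{2}-g(x_2)-\frac{3}{2g(x_2)}
\;\geq\; \frac{3\pi}{2}-\frac72 \;>\; \frac98\:. \]
\QED

\noindent{\em Proof of Theorem~\ref{thminv}.} For $\theta \leq \frac\pi4$,
Lemma~\ref{lemmaq} gives $h \leq \tan\theta \leq 3\theta$. For
$\theta \geq \frac\pi4$, Lemma~\ref{lemmaD} gives $h=3\theta-D+sc<3\theta$. The
inequality $h \geq \theta$ holds up to $x_2$ by Lemma~\ref{lemmaq}. It is
preserved afterwards, because
\[ (h-\theta)\dot{} \;=\; \eps\,(2+\cos2\theta)\,(h-\theta)
+\eps\big[(2+\cos2\theta)\,\theta-3sc\big] \]
and the square bracket is at least $\frac\pi2-\frac32>0$. This
proves~(\ref{inv1}).

We set $Y=4\xi-3\theta-h$. For $\theta \leq \frac\pi4$, Lemma~\ref{lemmaq}
yields $Y \geq (4-2s^2)(\xi-\theta) \geq 0$. From~(\ref{e1}), (\ref{e2}) and
$h=g+sc$ we find
\begin{align*}
\dot Y-\eps Y &\;=\; \eps\big[3\theta-sc-(1+\cos2\theta)\,h\big] \\
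&\;=\; \eps\big[D-(2+\cos2\theta)\,sc\big]-z\cos2\theta\:.
\end{align*}
To remove the last term, which carries no factor~$\eps$, we introduce
\[ M \;=\; Y-zq \qquad \mbox{with} \qquad
q \;=\; \frac12-sc \;=\; \frac{(c-s)^2}{2} \;\geq\; 0\:. \]
Here $\dot q=-(1+\eps sc)\cos2\theta$. Since $q \geq 0$, the one-sided
bound~(\ref{e3}) for $\dot z$ gives $\dot M-\eps M \geq \eps\,(D-B)$, where
\[ B \;=\; (2+\cos2\theta)\,sc+2s^2(1-z)\,q-z\,sc\cos2\theta-zq\:. \]
The expression $B$ is affine in~$z \in [0,1]$. For $z=1$ it equals
$3sc-\frac12 \leq 1$. For $z=0$ it equals
\[ sc+s^2+2sc\cos2\theta
\;=\; \frac98-\frac12\Big(\sin2\theta-\cos2\theta-\frac12\Big)^2
\;\leq\; \frac98\:. \]
By Lemma~\ref{lemmaD}, it follows that $\dot M \geq \eps M$ for~$x \geq x_1$.
At $x_1$ we have $q=0$ and hence $M=Y \geq 0$. We conclude that
$Y \geq M \geq 0$ for all~$x \geq x_1$. \QED

\section{Comparison with the Classical Motion} \label{sec5}
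The classical counterparts of $\theta$ and $h$ are $t$ and~$P\tau$, where
\[ t(x)=\int_{x_0}^x p\:, \qquad \tau(x)=\int_{x_0}^x \frac1p\:. \]
Note that $\dot t=1$ and $\dot\tau=1/P$.

\begin{Lemma} \label{lemmacl}
On $(x_0,a]$ we have
\[ |\theta-t| \;\leq\; \frac\pi2\:, \qquad
|h-P\tau| \;\leq\; 8\,(1+2t)^{\frac23}\:. \]
\end{Lemma}
\Proof Since $F$ is nonincreasing, $F\tau \leq \int_{x_0}^x P'/\sqrt P \leq 2p$.
Hence $(3t-P\tau)'=2p-F\tau \geq 0$, and so $P\tau \leq 3t$. As long as
$\theta \leq \frac\pi2$, we have $\dot\theta \geq 1$ and thus
$0 \leq t \leq \theta$. By~(\ref{inv1}), both $h$ and $P\tau$ then lie
in~$[0,\frac{3\pi}{2}]$. This proves the lemma up to~$x_2$.

Let $x \geq x_2$. Since $(\theta-t)\dot{}=\eps sc$, the
inequalities~(\ref{e4}) show that $\theta-t-\frac12\eps s^2$ is nondecreasing
and that $\theta-t+\frac12\eps c^2$ is nonincreasing. Comparing with the values
at~$x_2$, we obtain $-\frac1\pi \leq \theta-t \leq \frac\pi2$.

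For the second estimate we set $R=(h-z\,sc)/P-\tau$. Using
$(1/P)\dot{}=-2\eps/P$, (\ref{e2}) and $\eps h=z+\eps sc$, we compute
\[ P\dot R \;=\; \eps\,(1-z)\,sc\,(\cos2\theta-2)-\dot z\,sc\:. \]
Write $P_2=P(x_2)$, and let the following integrals extend from $x_2$ to~$x$,
with~$dt=p\,dx$. We have $\int \eps/P\:dt \leq 1/(2P_2)$. From
$\dot z \leq 2\eps$ we get $|\dot z| \leq 4\eps-\dot z$, and therefore
\[ \int \frac{|\dot z|}{P}\,dt \;\leq\; \frac{2}{P_2}
-\Big[\frac zP\Big]_{x_2}^x-\int\frac{2\eps z}{P}\,dt
\;\leq\; \frac{3}{P_2}\:. \]
Since $|P\dot R| \leq \frac32\eps+\frac12|\dot z|$ and
$|R(x_2)| \leq 3\pi/(2P_2)$, it follows that
\[ \Big|\frac hP-\tau\Big| \;\leq\;
\Big(\frac{3\pi}{2}+\frac34+\frac32+\frac12\Big)\frac{1}{P_2}
\;\leq\; \frac{8}{P_2}\:. \]
Finally,
$(p^3)\dot{}=\frac32F \leq \frac32F(x_2)=3\eps(x_2)\,p(x_2)^3 \leq 2p(x_2)^3$
by Lemma~\ref{lemmaD}. Hence $P/P_2 \leq (1+2t)^{2/3}$. \QED

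\section{Spectral Estimates for Convex Potentials} \label{sec6}
Consider a regular problem. Let $\theta_-(E)$ be the value of the above phase
at~$x=a$, and let $\theta_+(E)$ be the corresponding quantity for the reflected
potential~$V(L-x)$. If $a=0$ or $a=L$, the phase of the empty side is defined
to be zero. We set
\[ \Theta(E) \;=\; \theta_-(E)+\theta_+(E)\:, \qquad
\Theta'=\frac{d\Theta}{dE}\:. \]
At $x=a$ we have $P=E$. Adding the inequalities of Theorem~\ref{thminv} and
Lemma~\ref{lemmacl} for the two sides, we obtain for all~$E>0$
\begin{gather}
\Theta \;\leq\; 2E\,\Theta' \;\leq\; 3\Theta\:, \qquad
3\Theta+2E\,\Theta' \;\leq\; 4L\sqrt E\:, \label{T1} \\
|\Theta-A| \;\leq\; \pi\:, \qquad
|2E\,\Theta'-E\,T| \;\leq\; 16\,(1+2A)^{\frac23}\:. \label{T2}
\end{gather}
In particular, $\Theta$ increases strictly from $0$ to~$\infty$. The Wronskian
of the two solutions which vanish at $0$ and at $L$, respectively, is a nonzero
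multiple of~$\sin\Theta$. Since all eigenvalues are positive, we conclude that
\begin{equation} \label{quant}
\Theta(\lambda_n) \;=\; n\pi\:.
\end{equation}

\noindent{\em Proof of the inequalities in Theorems~\ref{thm1}
and~\ref{thm2}.} By Section~\ref{sec2} we may assume that the problem is
regular. From~(\ref{T1}) and the inequality between the arithmetic and the
geometric mean,
\[ (\Theta^2)' \;=\; \frac{3\Theta \cdot 2E\,\Theta'}{3E}
\;\leq\; \frac{(2L\sqrt E)^2}{3E} \;=\; \frac43\,L^2\:. \]
Integrating from $\lambda_n$ to $\lambda_{n+1}$ and using~(\ref{quant})
gives~(\ref{main}). The inequalities~(\ref{T1}) also imply
\[ \frac{1}{2E} \;\leq\; (\log\Theta)' \;\leq\; \frac{3}{2E}\:, \qquad
\Theta' \;\leq\; \frac{L}{\sqrt E}\:, \]
and integration gives~(\ref{ratio}). \QED

\noindent{\em Proof of the inequality in Theorem~\ref{thm3}.} For a regular
problem we divide the last inequality in~(\ref{T2}) by
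$2E\,\Theta' \geq \Theta$. For $\Theta \geq \pi$ this gives
$|T-2\Theta'| \leq C\,\Theta^{-1/3}\,\Theta'$. Integrating and
using~(\ref{quant}), we obtain
\begin{equation} \label{action}
|A(\lambda_n)-n\pi| \leq \pi\:, \qquad
|A(\lambda_{n+1})-A(\lambda_n)-\pi| \leq C\,n^{-\frac13}\:.
\end{equation}
By Section~\ref{sec2}, these inequalities hold for all convex potentials.
According to~(\ref{ratio}), $\lambda_{n+1}-\lambda_n \leq 3\lambda_n/n$.
Lemma~\ref{lemmaT} thus yields $|T(\lambda_n)-T(E)| \leq 2\sqrt{3/n}\;T(E)$
for~$E \in [\lambda_n,\lambda_{n+1}]$. We integrate this over the gap. The
claim follows because, by~(\ref{action}), the integral of $T$ over the gap
is~$2\pi+O(n^{-1/3})$. \QED

\noindent{\em Proof of the optimality statements.} One family of examples
serves for all three theorems. Let $V(x)=L-x$ on~$(0,L)$. The eigenvalue
$\lambda_{n+1}$ is continuous in $L$ and tends to infinity as~$L \searrow 0$.
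It is nonincreasing in~$L$, as one sees after reflecting the interval. We can
therefore choose $L=L_n$ such that~$\lambda_{n+1}=L$. (By scaling, this gives a
linear potential on any prescribed interval.) For~$E \leq L$,
\[ A(E)=\tfrac23\,E^{\frac32}\:, \qquad T(E)=2\sqrt E\:. \]
Set $\gamma=\lambda_{n+1}-\lambda_n$. As $n \to \infty$, we obtain
from~(\ref{action}), (\ref{ratio}) and the inequality in Theorem~\ref{thm3}
\[ L^{\frac32} \sim \frac{3\pi n}{2}\:, \qquad \lambda_n \sim L\:, \qquad
\gamma \sim \frac{\pi}{\sqrt L}\:. \]
Consequently,
\[ L^2\gamma \sim \frac32\,n\pi^2\:, \qquad
\frac{\gamma}{\lambda_n} \sim \frac{2}{3n}\:, \qquad
L\big(\sqrt{\lambda_{n+1}}-\sqrt{\lambda_n}\big) \to \frac\pi2\:. \]
This completes the proof of Theorems~\ref{thm1} and~\ref{thm2}.

In this example $a=L$ and $F=1$, so that $\rho^2=1+\nu$ by~(\ref{virial}). For
$E \leq L$, the identity $h=g+sc$ at $x=L$ therefore reads
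\[ 2E\,\Theta'-E\,T \;=\; sc-\frac{2E^{\frac32}}{\rho(L)^2}\:. \]
If $n$ is large and $E \in [\lambda_n,\lambda_{n+1}]$, then $x_0=L-E$ lies
in~$[0,1]$. Hence $u$ is a linear combination of the Airy functions
${\rm Ai}(x_0-x)$ and ${\rm Bi}(x_0-x)$ with uniformly bounded coefficients. At
the argument~$-E$, these functions are $O(E^{-1/4})$ and their derivatives
are~$O(E^{1/4})$. Thus $\rho(L)^2 \leq C\sqrt E$, and so
$T-2\Theta' \geq 1/C$ on the gap for large~$n$. Integration gives
\[ T(\lambda_n)\,\gamma \;=\; \int_{\lambda_n}^{\lambda_{n+1}} T
+O\big(\gamma^2/\sqrt L\big) \;\geq\; 2\pi+\frac{\gamma}{C}-O(n^{-1})\:. \]
Since $\gamma$ is of exact order~$n^{-1/3}$, the proof of Theorem~\ref{thm3} is
complete. \QED

\section{Spectral Estimates for Piecewise Monotone Potentials} \label{sec7}
This section is independent of the preceding ones. We begin with an elementary
uncertainty inequality; for ground state bounds of this type see~\cite{GMS}.

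\begin{Lemma} \label{lemmaun}
Let $Q \geq 0$ be a function on an interval $K$ with
$|\{Q<\ell^{-2}\}| \leq \ell$. If a real function $f \in H^1(K)$ vanishes at an
end point of~$K$, then
\[ \int_K f^2 \;\leq\; 4\ell^2\int_K (f'^2+Qf^2)\:. \]
\end{Lemma}
\Proof We have $\|f\|^2 \leq \ell^2\int Qf^2+\ell\sup f^2$ and
$\ell\sup f^2 \leq 2\ell\,\|f\|\,\|f'\| \leq \frac12\|f\|^2+2\ell^2\|f'\|^2$.
\QED

\noindent{\em Proof of Theorem~\ref{thm4}.} We set $P=\lambda_n-V$,
$\delta=\lambda_{n+m}-\lambda_n$ and $X=\{|P|<\ell^{-2}\}$. After merging
intervals and decreasing~$m$, we may assume that $V$ is alternately
nondecreasing and nonincreasing on the consecutive intervals
$I_1,\ldots,I_m$, and nondecreasing on $I_1$ if~$a>0$. Each $I_j$ then has an
upper end point~$b_j$, towards which $V$ increases. This point is either $0$
or~$L$, or else it is also the upper end point of a neighboring interval.

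Whenever $J_j:=I_j \cap \{P \geq 0\}$ is not empty, we denote by $y_j$ the
point of $J_j$ closest to~$b_j$. We impose on a function $f$ the conditions
\[ f(y_j)=0 \quad \mbox{if $P(b_j)<0$}\:, \qquad
f(y_j)=f'(y_j)=0 \quad \mbox{if $P(b_j) \geq 0$}\:. \]
In the second case $y_j=b_j$, and either the two conditions are shared by two
intervals or one of them is the boundary condition. There are thus at most $m$
conditions in addition to the boundary conditions. They can be satisfied by a
real linear combination $f$ of the eigenfunctions for
$\lambda_n,\ldots,\lambda_{n+m}$ with~$\|f\|=1$. Then
\[ f''+Pf=-r \qquad \mbox{with} \qquad \|r\| \leq \delta\:. \]
We estimate $f$ in three regions.

\medskip\noindent{\bf The forbidden region.} Let $K$ be a component of
$[a,L] \cap \{P<0\}$. Each end point of $K$ is one of the~$y_j$, or $0$,
or~$L$. Hence $f$ vanishes at both ends, except for a possible Neumann
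condition at~$L$. It follows that $\int_K(f'^2+|P|f^2)=\int_K rf$, and
Lemma~\ref{lemmaun} gives
\begin{equation} \label{r1}
\int_K f^2 \;\leq\; 16\,\ell^4\int_K r^2\:.
\end{equation}
If $P(b_j)<0$, then $y_j$ is an end point of such a component~$K$. Let $\phi$
be the solution of $\phi''=|P|\phi$ on $K$ with $\phi(y_j)=1$ which satisfies
at the other end the same homogeneous condition as~$f$. Then
$0 \leq \phi \leq 1$, and Green's formula gives
\begin{equation} \label{r1b}
|f'(y_j)| \;=\; \Big|\int_K r\phi\,\Big| \;\leq\; \int_K |r|\:.
\end{equation}

\noindent{\bf The allowed region.} On $J_j$ we use a truncated form of the
Sonin--P\'olya function~\cite[\S7.31]{Sz},
\[ G^2 \;=\; f^2+\frac{f'^2}{S^2}\:, \qquad S^2=\max(P,\ell^{-2})\:. \]
We differentiate in the direction away from~$y_j$, in which $S$ is
nondecreasing. This gives
\[ (G^2)' \;\leq\; 2ff'\Big(1-\frac{P}{S^2}\Big)-\frac{2f'r}{S^2}
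\;\leq\; \frac{\chi_X}{\ell}\,G^2+2\ell\,|r|\,G\:, \]
where $\chi_X$ is the characteristic function of~$X$. By Gronwall's inequality
and~(\ref{plateau}), $G \leq \sqrt e\,(G(y_j)+\ell\int_{J_j}|r|)$. Either
$G(y_j)=0$, or $G(y_j) \leq \ell\,|f'(y_j)|$ is bounded by~(\ref{r1b}). In both
cases,
\begin{equation} \label{r2}
f^2 \;\leq\; G^2 \;\leq\; e\,\ell^2\Big(\int_0^L|r|\Big)^2
\;\leq\; 3L\ell^2\delta^2 \qquad \mbox{on $J_j$}\:.
\end{equation}

\noindent{\bf The convex piece.} Suppose that~$a>0$. We first show that
$P(a) \geq 1/(4\ell^2)$. Indeed, if $P(a)<\ell^{-2}$, then
$\{V-V(a)<\ell^{-2}\} \subset X$, and Lemma~\ref{lemmaun} with $Q=V-V(a)$ gives
$P(a) \geq \lambda_1-V(a) \geq 1/(4\ell^2)$. Hence $a \in J_1$ and
$S(a)^2 \leq 4P(a)$. The function $Z=f'^2+Pf^2$ thus satisfies
$Z(a) \leq 4P(a)\,G(a)^2$, and clearly~$Z(0) \geq 0$. On $[0,a]$ we have
$P' \geq 0$ and, by concavity, $P+(a-x)P' \geq P(a)$. Therefore
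\[ \big((x+a)Z\big)' \;=\; f'^2+\big(P+(x+a)P'\big)f^2-2(x+a)f'r
\;\geq\; P(a)\,f^2-4a^2r^2\:. \]
Integrating and using~(\ref{r2}), we obtain
\begin{equation} \label{r3}
\int_0^a f^2 \;\leq\; 8a\,G(a)^2+16\,a^2\ell^2\delta^2
\;\leq\; 40\,L^2\ell^2\delta^2\:.
\end{equation}

Since $\ell \leq L$, the estimates~(\ref{r1}), (\ref{r2}) and~(\ref{r3}) add up
to $1=\|f\|^2 \leq 59\,L^2\ell^2\delta^2$. \QED

\noindent{\em Proof of Corollary~\ref{cor1}.} Conjugation with $\sqrt{\sin x}$
transforms ${\cal A}-2\Omega k+\frac14$, restricted to a parity subspace, into
the operator $-d^2/dx^2+V$ on $(0,\frac\pi2]$ with
\[ V \;=\; \Omega^2\sin^2x+\frac{\kappa}{\sin^2x}\:, \qquad
\kappa=k^2-\frac14\:, \]
and a Neumann or Dirichlet condition at~$\frac\pi2$ (see~\cite[Section~2]{FS}).
Functions which vanish near the poles are dense in~$H^1(S^2)$. Hence the
eigenvalues are the decreasing limits as $\eta \searrow 0$ of the eigenvalues
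on $[\eta,\frac\pi2]$ with a Dirichlet condition at~$\eta$. It suffices to
estimate the gaps of these problems uniformly in~$\eta$.

We have $V'=(\Omega^2-\kappa\sin^{-4}x)\sin2x$. Thus either $V$ is monotone, or
$\kappa>0$ and $V$ first decreases and then increases. In the latter case, on
the decreasing part,
\[ V'' \;=\; 2\Omega^2\cos2x
+\kappa\Big(\frac{6}{\sin^4x}-\frac{4}{\sin^2x}\Big)
\;\geq\; -2\Omega^2+\frac{2\kappa}{\sin^4x} \;\geq\; 0\:. \]
Hence Theorem~\ref{thm4} applies with $m=1$ and~$L=\frac\pi2-\eta$.

Let $E$ be the $n$th eigenvalue. Comparison with the spherical Laplacian,
$\Omega=0$, gives $E \geq (n+|k|-\frac12)^2$. Therefore
\[ \Lambda \;:=\; \max(\Omega^2,E) \;\geq\; C^{-1}(n+|k|+|\Omega|)^2\:. \]
The map $y=\sin^2x$ takes $X=\{|V-E|<\ell^{-2}\}$ onto a subset of $[0,1]$ of
measure $d \geq |X|^2/\pi$, on which $|\Omega^2y^2-Ey+\kappa| \leq \ell^{-2}$.
If $d>0$, this set contains three points with mutual distances at least~$d/3$.
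Lagrange interpolation at these points gives
$\Lambda \leq C\,\ell^{-2}d^{-2}$. Hence $|X|^4 \leq C_1/(\Lambda\ell^2)$ with
an absolute constant~$C_1$, and~(\ref{plateau}) holds for
$\ell=\min\big(L,(C_1/\Lambda)^{1/6}\big)$. Theorem~\ref{thm4} now gives the
result. \QED

\section{Bounded Non-Selfadjoint Perturbations} \label{sec8}
Once the gaps are known to grow linearly, Corollary~\ref{cor2} follows by
Kato's contour method~\cite[V.4.5]{Ka}, which is also the method
of~\cite[Section~8]{FS}. We give the argument in order to display the
uniformity in~$V$.

\medskip\noindent{\em Proof of Corollary~\ref{cor2}.} By scaling we may assume
that~$L=\pi$. Theorem~\ref{thm1} shows that $\lambda_n$ has distance at least
$2r_n$ from the other eigenvalues, where~$r_n=\frac38(2n-1)$. If
$d:={\rm dist}(\lambda,\sigma(H)) \geq 2w$, the resolvent of $H+W$ is given by
a Neumann series, it is holomorphic in~$W$, and
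\[ \|(\lambda-H-W)^{-1}-(\lambda-H)^{-1}\| \;\leq\; \frac{2w}{d^2}\:. \]
Choose $N$ with $r_{N+1} \geq 2w$. For $n>N$, let $Q_n$ be the Riesz projector
of $H+W$ for the disk~$|\lambda-\lambda_n|<r_n$. Let $Q_0$ be the Riesz
projector for the half plane
${\rm Re}\,\lambda<\frac12(\lambda_N+\lambda_{N+1})$, computed on the boundary
of a half disk whose radius tends to infinity. Then
\[ \|Q_n-P_n\| \leq \frac{2w}{r_n}\:, \qquad
\|Q_0-P_0\| \leq \frac{1}{2\pi}\int_{-\infty}^\infty
\frac{2w\,dy}{r_{N+1}^2+y^2} = \frac{w}{r_{N+1}}\:. \]
Summing over $n=0$ and $n>N$, we define
\[ U \;=\; \sum Q_nP_n \;=\; 1+\sum (Q_n-P_n)P_n\:. \]
The $P_n$ are mutually orthogonal. By the Schwarz inequality, the last series
therefore converges in norm, uniformly in~$W$, and
\[ \|U-1\|^2 \;\leq\; \sum\|Q_n-P_n\|^2 \;\leq\; \frac{C\,w^2}{N}\:. \]
We increase $N$ until the right side is at most~$\frac14$. Since $Q_nQ_j=0$ for
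$n \neq j$, we have $Q_nU=Q_nP_n=UP_n$. Finally, $\|U\|\,\|U^{-1}\| \leq 3$.
\QED

\end{document}
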